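\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\title{Zarankiewicz's problem for pseudo-discs\\ and for matrices with a forbidden two-row submatrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For disjoint $n$-element subfamilies $A_1,\ldots,A_r$ of a family of pseudo-discs, let $H$ be the hypergraph formed by the tuples in $A_1\times\cdots\times A_r$ that have a common point. Chan, Keller, and Smorodinsky showed that if the pseudo-discs are $y$-monotone and $H$ contains no $K_{t,\ldots,t}$, then $H$ has $O_r(tn^{r-1}\log^{r-2}n)$ edges. We prove the optimal bound $O_r(tn^{r-1})$, without assuming monotonicity. The main tool is that sets with few alternations are nested on most short intervals. The same tool answers a question of Kor\'andi, Pach, and Tomon. If an $n\times n$ binary matrix has $\eps n^2$ zeros and avoids the $2\times4$ checkerboard, then it has an all-zero square submatrix of side $\Omega(\eps n/\alpha(1/\eps))$, where $\alpha$ is the inverse Ackermann function, and this is tight.
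\end{abstract}

\section*{Introduction}

Zarankiewicz's problem asks how many edges an $r$-partite $r$-uniform hypergraph with parts of size $n$ can have if it does not contain $K_{t,\ldots,t}$, the complete one with parts of size $t$. Erd\H{o}s \cite{E} gave the bound $O(n^{r-1/t^{r-1}})$. The general problem is open, but much smaller bounds hold for hypergraphs that come from geometry. We determine the answer for pseudo-discs.\\

A {\it family of pseudo-discs} is a finite family of regions in the plane, each bounded by a Jordan curve, such that any two boundaries meet at most twice. We assume general position: boundaries cross wherever they meet, and no three pass through one point. Whether some members have a common point then does not depend on whether boundaries are included, and we take the regions to be open. We call them {\it discs} for short. For disjoint subfamilies $A_1,\ldots,A_r$ of one family of pseudo-discs, $H(A_1,\ldots,A_r)$ is the hypergraph whose edges are the tuples $(a_1,\ldots,a_r)\in A_1\times\cdots\times A_r$ with $a_1\cap\cdots\cap a_r\neq\emptyset$.\\

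The case $r=2$ includes incidence graphs of points and pseudo-discs, since points can be replaced by tiny discs. For $K_{t,t}$-free incidence graphs, Chan and Har-Peled \cite{CH} proved the bound $O_t(n\log\log n)$. Keller and Smorodinsky \cite{KS} proved $O(t^6n)$, even for intersection graphs of two unrelated families of pseudo-discs. Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} obtained $O(tn)$ for $y$-monotone pseudo-discs. For $r\geq3$ and $y$-monotone pseudo-discs, Chan, Keller, and Smorodinsky \cite{CKS} proved the bound $O_r(tn^{r-1}\log^{r-2}n)$ and left open whether the logarithmic factor is needed. To our knowledge these are the best bounds so far. We show that neither this factor nor monotonicity is needed.

\begin{theorem}\label{main}
For every $r\geq2$ there is a constant $C_r$ with the following property. Let $A_1,\ldots,A_r$ be disjoint $n$-element subfamilies of a family of pseudo-discs. If $H(A_1,\ldots,A_r)$ contains no $K_{t,\ldots,t}$, then it has at most $C_rtn^{r-1}$ edges.
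\end{theorem}

This is tight for all $2\leq t\leq n$. Indeed, let $t-1$ members of $A_1$ and all members of $A_2,\ldots,A_r$ be concentric, and put the rest of $A_1$ far away. This gives $(t-1)n^{r-1}$ edges.\\

Our second result is about matrices. Let $P$ be a binary matrix with two rows and with one $0$ and one $1$ in each column. A {\it run} of $P$ is a maximal group of consecutive equal columns. A matrix is {\it $P$-free} if $P$ cannot be obtained from it by deleting rows and columns. Let $f_P(\eps)$ be the supremum of all $\delta$ such that, for all $n$, every $P$-free $n\times n$ binary matrix with at least $\eps n^2$ zeros has an all-zero $\floor{\delta n}\times\floor{\delta n}$ submatrix. Kor\'andi, Pach, and Tomon \cite{KPT} proved that $f_P(\eps)=\Omega(\eps^4)$. For the $2\times4$ checkerboard they also showed that $f_P(\eps)=O(\eps/\alpha(1/\eps))$. They asked for the true order of magnitude and expected it to be closer to the upper bound. The case $s=3$ of the next theorem shows that their upper bound is the answer.

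\begin{theorem}\label{matrix}
Let $P$ have $s+1\geq2$ runs. Then, as $\eps\to0$, with $\alpha=\alpha(1/\eps)$,
\[
\frac{\eps}{f_P(\eps)}=
\begin{cases}
\Theta(1), & s\leq2,\\
\Theta(\alpha), & s=3,\\
\Theta(2^{\alpha}), & s=4,\\
\Theta(\alpha2^{\alpha}), & s=5,\\
2^{(1+o(1))\alpha^h/h!}, & s\geq6,\ h=\floor{(s-2)/2}.
\end{cases}
\]
\end{theorem}

Both proofs use a lemma that borrows a comparison of degrees from Axenovich, Tompkins, and Weber \cite{ATW}. If a bipartite graph has no two large induced stars with centers on a given side, then the neighborhoods on that side are nested in the order of their degrees, up to a bounded error. If only two stars with a common leaf are forbidden, the same holds among vertices with a common neighbor. Both facts have ordered analogues. Sets that alternate few times are nested on most short intervals, and by a theorem of Ackerman, Keszegh, and P\'alv\"olgyi \cite{AKP}, discs with a common point alternate few times. This settles the dense cases. The main new work is to pass from the sparse case to the dense one while losing only a constant factor.\\

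Section \ref{nested} contains the nesting argument. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{matrix} in Section \ref{tight}. Section \ref{general} adapts some standard facts about pseudo-discs to our setting.

\section{Set systems with few alternations}\label{nested}

Let $X$ be a finite linearly ordered set. An {\it alternation of length $k$} between $F,F'\subseteq X$ is a sequence $x_1<\cdots<x_k$ whose terms lie alternately in $F\setminus F'$ and $F'\setminus F$, starting with either one. Families of sets may have repeated members.

The next lemma is a rectangular form of the bound $\Omega(\eps^4)$ from \cite{KPT}. The splitting into intervals is taken from there, and the comparison of degrees is from \cite{ATW}.

\begin{lemma}\label{nest}
Let $0<\gamma\leq1$, and let $\F$ be a family of $p$ subsets of $X$, each of size at least $\gamma|X|$, no two of which have an alternation of length $k$. Then at least $\gamma^2p/16$ members of $\F$ have at least $\gamma^3|X|/(18k)$ points in common.
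\end{lemma}

\begin{proof}
Let $M=\ceil{8k/\gamma^2}\leq9k/\gamma^2$. Replacing every point by $M$ consecutive copies affects neither the assumptions nor the conclusion. So we can split $X$ into $M$ intervals of equal size. Call $F\in\F$ {\it heavy} on an interval $I$ if $|F\cap I|\geq\gamma|I|/2$. Each $F$ is heavy on at least $\gamma M/2$ intervals. By convexity, there are at least $\gamma^2Mp^2/4$ triples $(F,F',I)$ with both sets heavy on $I$, where $F=F'$ is allowed.

Any two sets have incomparable traces on fewer than $k$ intervals, since otherwise one point from each of $k$ such intervals gives an alternation. As $kp^2\leq\gamma^2Mp^2/8$, the traces are nested in at least $\gamma^2Mp^2/8$ of our triples. In at least half of these we have $|F\cap I|\leq|F'\cap I|$, and hence $F\cap I\subseteq F'$. Thus some $F$ is heavy on some $I$ and has $F\cap I$ contained in at least $\gamma^2p/16$ members of $\F$. Finally, $|F\cap I|\geq\gamma|X|/(2M)\geq\gamma^3|X|/(18k)$.
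\end{proof}

The theorem of \cite{AKP} that we use is the following. If all members of a family of pseudo-discs have a common point, then every finite set of points can be ordered so that no two members have an alternation of length $4$ on it.

\begin{lemma}\label{dense}
Let $B$ be a family of at most $N$ pseudo-discs. Let $X$ be a nonempty finite multiset of points, each lying in at least $\gamma N$ members of $B$. Then at least $\gamma^3N/600$ members of $B$ have at least $\gamma^3|X|/600$ points of $X$ in common.
\end{lemma}

\begin{proof}
Call a disc {\it rich} if it contains at least $\gamma|X|/2$ points of $X$. The other discs account for at most $\gamma N|X|/2$ incidences, so some point lies in at least $\gamma N/2$ rich discs. Order $X$ for these discs as above, keeping the copies of each point consecutive. Then apply Lemma \ref{nest} with $\gamma/2$ in place of $\gamma$ and $k=4$.
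\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix a family $\D$ of pseudo-discs. All families in this section are subfamilies of $\D$. The {\it depth} of a point in a family is the number of members that contain it. A {\it window} is either the whole plane or an intersection of members of $\D$. For a window $R$, let $H_R(A_1,\ldots,A_r)$ consist of the tuples that have a common point in $R$. For each edge we fix one such point, not on any boundary, and call it the {\it witness} of the edge.\\

{\it Proof outline:} We prove the bound for all windows, by induction on $r$. In a densest subhypergraph, at least half of the witnesses have linear depth. By Lemma \ref{dense}, a constant fraction of them lie in the same $t$ discs of one part. Intersecting the window with these $t$ discs eliminates that part.\\

We need the following counting lemma, which is proved in Section \ref{general}.

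\begin{lemma}\label{pairs}
Let $A$ and $B$ be disjoint families, let $R$ be a window, and let $y\geq2$.
\begin{itemize}
\item[(i)] At most $18y|B|$ pairs of members of $B$ share a point of depth at most $y$ in $B$.
\item[(ii)] At most $18y|B|$ pairs of members of $B$ have a common neighbor of degree at most $y$ in the graph $H_R(A,B)$.
\end{itemize}
\end{lemma}

\subsection{Two parts}

As in \cite{HMST}, we first look for a dense subgraph whose order is about the average degree.

\begin{lemma}\label{two}
If $H_R(A,B)$ contains no $K_{t,t}$, then it has $O(t(|A|+|B|))$ edges, with an absolute implied constant.
\end{lemma}

\begin{proof}
Pass to an induced subgraph that maximizes the ratio $K$ of edges to vertices, and keep the names $A,B$ for its parts. We have to show that $K=O(t)$, so assume that $K\geq10^6$. By maximality all degrees are at least $K$. Let $|A|\geq|B|$. There are at most $2K|A|$ edges, so at least half of the vertices of $A$ have degree at most $4K$. Call these vertices {\it light}.\\

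\noindent
{\it Claim 1.} There are $A'\subseteq A$ and $B'\subseteq B$ with $|A'|+|B'|\leq145K$ that span at least $K^2/16$ edges.\\

Let $\Gamma$ be the graph on $B$ in which two vertices are adjacent if they have a common light neighbor. By Lemma \ref{pairs}(ii), every $S\subseteq B$ spans at most $72K|S|$ edges of $\Gamma$. So we can order $B$ in such a way that each vertex has at most $144K$ later neighbors in $\Gamma$.

Call a neighbor $b$ of a light vertex $a$ {\it early for $a$} if at least $K/2$ neighbors of $a$ come after $b$. Each light vertex has at least $K/4$ early neighbors. Since $|A|\geq|B|$, some $b$ is early for at least $K/8$ light vertices. Let $A'$ consist of $\ceil{K/8}$ of them, and let $B'$ be the set of later neighbors of $b$ in $\Gamma$. Every vertex of $A'$ has at least $K/2$ neighbors in $B'$, which proves the claim.\\

\noindent
{\it Final argument:} Let $y=10^{-5}K$. By Lemma \ref{pairs}(i), at most $18y\cdot145K<K^2/32$ of the edges in Claim 1 have a witness of depth at most $y$ in $A'\cup B'$. Every other witness has depth at least $y/2$ in $A'$ or in $B'$. The statement of Claim 1 is symmetric, so we may assume that at least $K^2/64$ of these edges have a witness of depth at least $y/2$ in $B'$.

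These edges cover $\Omega(K)$ vertices $a\in A'$. For each such $a$ choose one of the corresponding witnesses $x_a\in a\cap R$. Apply Lemma \ref{dense} to $B'$ and the points $x_a$, with $N=145K$ and the absolute constant $\gamma=y/(2N)$. We obtain $\Omega(K)$ members of $B'$ that all contain the same $\Omega(K)$ points $x_a$. This is a complete bipartite subgraph of $H_R(A,B)$ with both parts of size $\Omega(K)$. Hence $K=O(t)$.
\end{proof}

\subsection{Three or more parts}

The next lemma replaces the shallow cuttings used in \cite{CH,CKS}, and it makes no assumption on the shape of the discs. We use Lee's separator theorem \cite{L}: if an intersection graph of connected subgraphs of a planar graph has $m$ edges, then one can delete $O(\sqrt m)$ vertices so that every remaining component has at most two thirds of the original vertices. Here the graph is assumed to have at least two vertices.

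\begin{lemma}\label{cover}
There is an absolute constant $\eta>0$ with the following property. Every family $S$ of $N$ pseudo-discs has subfamilies $S_1,\ldots,S_q$ with $\sum_i|S_i|^2\leq N^2/2$ such that, for every point off the boundaries of depth at most $\eta N$ in $S$, some $S_i$ includes all discs of $S$ that contain the point.
\end{lemma}

\begin{proof}
Let $x=\floor{\eta N}$. We may assume that $x\geq1$, as otherwise the empty family works. The boundaries divide the plane into {\it faces}, and the crossing points divide the boundaries into {\it arcs}. A boundary without crossing points is a single arc. Let $G$ be the dual graph, with a vertex for every face and an edge for every arc. It is planar and connected, and the depths of adjacent faces differ by one.

For an integer $y$ with $2x\leq y<3x$, let $G_y$ be the subgraph of $G$ induced by the faces of depth at most $y$. An arc on the boundary of a disc $b$ is {\it low} if it is an edge of $G_y$, that is, if the adjacent face inside $b$ has depth at most $y$. A {\it stretch} is a maximal sequence of consecutive low arcs on one boundary.\\

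\noindent
{\it Claim 1.} For some $y$ there are at most $109N$ stretches.\\

A stretch is either a whole boundary or has two ends. An end is a crossing point whose four surrounding faces have depths $y-1,y,y,y+1$. Such a point provides two ends, one on each boundary through it, and it does so for only one value of $y$. The two discs crossing there share a point of depth at most $3x$. By Lemma \ref{pairs}(i) there are at most $54xN$ such pairs of discs, and so at most $108xN$ such points for all $x$ values of $y$ together. The claim follows by averaging.\\

Fix this $y$. Consider the subgraph of $G_y$ induced by the faces inside a disc $b$. A component of this subgraph is a {\it piece} of $b$ if it contains a face of depth at most $x$. Pieces of different discs are regarded as different, even if they coincide as subgraphs.\\

\noindent
{\it Claim 2.} There are at most $218N$ pieces.\\

Let $Q$ be a piece of $b$, and suppose first that an edge of $G_y$ leaves $Q$. This edge is a low arc on the boundary of $b$. The faces inside $b$ next to two consecutive arcs of its boundary are adjacent. So the faces inside $b$ along a stretch form a connected subgraph of $G_y$, and they meet at most one piece of $b$. Hence there are at most $109N$ pieces of this kind.

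Otherwise $Q$ is a whole component of $G_y$. It is not all of $G$, because the unbounded face is outside $b$. Since $G$ is connected, $Q$ has a face of depth exactly $y$. It also has a face of depth at most $x$. A path in $Q$ between these two faces crosses the boundaries of at least $y-x\geq x$ discs. Every stretch lies in one component of $G_y$, so $Q$ contains at least $x$ stretches. Thus there are at most $109N/x$ such components. Each of them has a face of depth at most $x$, and so it is a piece of at most $x$ discs. This proves the claim.\\

\noindent
{\it Final argument:} Let $L$ be a large constant. Call a disc {\it exceptional} if it has more than $L$ pieces. There are at most $218N/L$ exceptional discs. Let $J$ be the graph on the pieces of the other discs in which two pieces are adjacent if they share a face. By Lemma \ref{pairs}(i), $J$ has at most $54L^2xN\leq54L^2\eta N^2$ edges.

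Apply Lee's theorem repeatedly to components with more than $N/L$ vertices, until there are none. We take $\eta\leq1/L$, so that $N/L\geq1$. There are $O(\log L)$ rounds, and at most $218L$ components are split in each round. So we delete $O(L^2\log L\cdot\sqrt\eta\,N)$ pieces, which is at most $N/L$ if $\eta$ is small in terms of $L$. Merge the remaining components into at most $219L$ groups with at most $2N/L$ pieces each.

Let $S_i$ consist of the exceptional discs, the discs with a deleted piece, and the discs with a piece in the $i$th group. Then
\[
\sum_i|S_i|^2\leq219L\left(\frac{221N}{L}\right)^2\leq\frac{N^2}{2}
\]
if $L$ is large enough. A face of depth at most $x$ lies in a piece of every disc that contains it. Those of these pieces that belong to $J$ form a clique, so the undeleted ones lie in one group. Hence one $S_i$ includes all discs that contain the face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
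We show by induction on $r$ that, for every window $R$, a $K_{t,\ldots,t}$-free hypergraph $H_R(A_1,\ldots,A_r)$ with $N$ vertices has $O_r(tN^{r-1})$ edges. The theorem is the case where $R$ is the plane and $N=rn$. For $r=2$ the statement is Lemma \ref{two}, so let $r\geq3$.

For a nonempty set $S$ of vertices let $e(S)$ be the number of edges inside $S$. Choose $S$ that maximizes $K=e(S)/|S|^{r-1}$. It suffices to show that $K=O_r(t)$. So we may assume that $K>0$ and that $S$ is the whole vertex set, with $|S|=N$.

Apply Lemma \ref{cover} to $S$. An edge whose witness has depth at most $\eta N$ in $S$ lies inside some $S_i$. By the choice of $S$, and since $r\geq3$, the number of such edges is at most
\[
\sum_iK|S_i|^{r-1}\leq KN^{r-3}\sum_i|S_i|^2\leq\frac{e(S)}2.
\]
Every other witness has depth at least $\eta N/r$ in one of the parts. We may assume that this part is $A_r$ for at least $e(S)/(2r)$ edges. Apply Lemma \ref{dense} to $A_r$ and the multiset of witnesses of these edges. With $c=(\eta/r)^3/600$, we get at least $cN$ discs of $A_r$ whose intersection contains the witnesses of at least $c\,e(S)/(2r)$ edges.

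If $cN<t$, then $K\leq N<t/c$ and we are done. Otherwise take $t$ of these discs, and let $R'$ be the window obtained by intersecting them with $R$. The hypergraph $H_{R'}(A_1,\ldots,A_{r-1})$ is $K_{t,\ldots,t}$-free, because a complete subhypergraph of it extends by the $t$ chosen discs to a complete subhypergraph of $H_R(A_1,\ldots,A_r)$. It has at least $c\,e(S)/(2rN)$ edges, because each $(r-1)$-tuple extends to at most $N$ edges. By induction,
\[
\frac{c}{2r}KN^{r-2}=O_r(tN^{r-2}),
\]
and so $K=O_r(t)$.
\end{proof}

\section{Tight bounds for forbidden matrices with two rows}\label{tight}

We need two extremal functions of Davenport--Schinzel type.

\begin{itemize}
\item[-] Let $\lambda_s(m)$ be the maximum length of a sequence on at most $m$ symbols that has no two equal adjacent terms and no subsequence $a\,bb\,aa\,bb\cdots$ with $a\neq b$ and $s+2$ groups. Here the first and the last group have one term, and all other groups have two. These are the {\it double} Davenport--Schinzel sequences of order $s$.
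\item[-] Let $\mu_s(m)$ be the maximum length of a sequence on at most $m$ symbols that has no subsequence $abab\cdots$ of length $s+2$ with $a\neq b$, and that can be cut into at most $m$ {\it blocks}, each consisting of distinct symbols.
\end{itemize}

It is known that both $\lambda_s(m)/m$ and $\mu_s(m)/m$ satisfy the estimates on the right-hand side of Theorem \ref{matrix}, with $\alpha=\alpha(m)$. We use the upper bounds on $\lambda_s$, due to Adamec, Klazar, and Valtr \cite{AKV} for $s\leq2$ and to Pettie \cite{P2} for $s\geq3$. We also use the lower bounds on $\mu_s$. They are trivial for $s\leq2$, and are given by the constructions in \cite{HS,FH} for $s=3$, in \cite{P1} for $s=5$, and in \cite{ASS,N} for the other values.

\begin{lemma}\label{zar}
Let $P$ have $s+1\geq2$ runs. A $P$-free $m\times n$ binary matrix with no all-zero $p\times q$ submatrix has $O_P\big(pn+pq\,\lambda_s(\ceil{m/p})\big)$ zeros.
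\end{lemma}

\begin{proof}
Let $P$ have $\ell$ columns. We identify each row with the set of columns in which it has a zero. No two rows have an alternation of length $2\ell$, because choosing one column from each of its $\ell$ consecutive pairs would give $P$. Let $w=2304\ell q$. Lemma \ref{nest}, with $\gamma=1/4$ and $k=2\ell$, gives the following.\\

\noindent
{\it Claim 1.} For any set of $w$ columns, fewer than $256p$ rows contain at least a quarter of it.\\

Cut each row into consecutive {\it units} of $2w+1$ zeros, leaving at most $2w$ zeros over. A unit consists of a {\it left half} of $w$ zeros, a {\it center}, and a {\it right half} of $w$ zeros. Let $U$ be the total number of units.

Choose a set of $m'=\ceil{m/(1024p)}$ rows uniformly at random. Call a unit {\it clean} if its row is chosen and no other chosen row contains a quarter of one of its halves. A given row is chosen with probability at least $1/(1024p)$. Conditioned on this, any other row is chosen with probability $(m'-1)/(m-1)\leq1/(1024p)$. By Claim 1, a unit is clean with probability at least $1/(2048p)$. Fix a choice with at least $U/(2048p)$ clean units.

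List the clean units by the positions of their centers, from left to right, breaking ties arbitrarily. Replace each unit by the name of its row, and call the resulting sequence $\sigma$.\\

\noindent
{\it Claim 2.} The sequence $\sigma$ has no subsequence $a\,bb\,aa\cdots$ as in the definition of $\lambda_s$.\\

Suppose that it has one. For the first group take the left half of its unit. For every other group take the right half of its first unit. In a group with two terms, this half lies strictly between the two centers. So we obtain $s+2$ sets of columns, each entirely to the left of the next, and contained alternately in the rows $a$ and $b$. Since the units are clean, each set has more than $3w/4\geq\ell$ columns outside the other row. Thus $a$ and $b$ contain a submatrix with no constant column and with $s+2$ runs of length $\ell$. Either its first $s+1$ runs or its last $s+1$ runs contain $P$, a contradiction.\\

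Two centers in the same row are at least $2w+1$ columns apart, so $\sigma$ has at most $n/(2w+1)$ pairs of equal adjacent terms. Deleting the repetitions and using Claim 2, we get
\[
\frac{U}{2048p}\leq\lambda_s(m')+\frac{n}{2w+1}.
\]
The number of zeros is at most $(2w+1)U+2wm$. Since $m'\leq\ceil{m/p}$ and $m\leq p\,\lambda_s(\ceil{m/p})$, the lemma follows.
\end{proof}

For $s=3$, the next construction is the one of F\"uredi and Hajnal \cite{FH} that was used in \cite{KPT}.

\begin{lemma}\label{construction}
Let $P$ have $s+1\geq2$ runs. If $\mu_s(m)\geq\eps m^2$, then $f_P(\eps)\leq(s+2)/m$.
\end{lemma}

\begin{proof}
Take a sequence attaining $\mu_s(m)$. Form an $m\times m$ matrix with a zero in position $(a,j)$ exactly when the symbol $a$ occurs in the $j$th block. Order the rows by the first occurrences of their symbols, increasingly if the first column of $P$ has its zero at the bottom, and decreasingly otherwise. Rows without zeros can be put anywhere.

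A copy of $P$ gives an alternating subsequence of length $s+1$ that starts with the one of its two symbols whose first occurrence is later. Adding the first occurrence of the other symbol gives length $s+2$, which is impossible. So the matrix is $P$-free. Two symbols occur together in at most $s+1$ blocks, so there is no all-zero $(s+2)\times(s+2)$ submatrix.
\end{proof}

Replacing each entry by a constant square block creates no new runs, so this construction also gives arbitrarily large examples.

\begin{proof}[Proof of Theorem \ref{matrix}]
Choose nondecreasing functions $\beta^-,\beta^+\geq1$, both of the form stated in the theorem, with $\mu_s(m)\geq m\beta^-(m)$ and $\lambda_s(m)\leq m\beta^+(m)$ for all $m$.

Let $m_0=\floor{1/\eps}$ and $m=\floor{\beta^-(m_0)/\eps}\geq m_0$. Then $\mu_s(m)\geq\eps m^2$, and Lemma \ref{construction} gives $f_P(\eps)=O(\eps/\beta^-(m_0))$.

For the other direction, let $0<\delta\leq1$, and suppose that a $P$-free $n\times n$ matrix has no all-zero $t\times t$ submatrix, where $t=\floor{\delta n}\geq1$. Then $\ceil{n/t}\leq4/\delta$. By Lemma \ref{zar} with $p=q=t$, the matrix has at most $C\delta\beta^+(4/\delta)n^2$ zeros, where $C=C(P)$. Take $\delta=\eps/(2C\beta^+(\eps^{-2}))$. For small $\eps$ we have $4/\delta\leq\eps^{-2}$, so there are at most $\eps n^2/2$ zeros. Hence $f_P(\eps)\geq\delta$.

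Both $\alpha(m_0)$ and $\alpha(\eps^{-2})$ are $\alpha(1/\eps)+O(1)$, so the two bounds have the stated form.
\end{proof}

\section{General facts about pseudo-discs}\label{general}

It remains to prove Lemma \ref{pairs}. When the window is the whole plane, it follows from a theorem of Keszegh \cite{K} and the sampling method of Clarkson and Shor \cite{CS}. We check that the argument works in every window. Three known results are used.

\begin{itemize}
\item[(F1)] In a family $B$ of pseudo-discs, the pairs $\{b,b'\}$ for which some point lies in $b$, in $b'$, and in no other member of $B$ form a planar graph \cite{K}.
\item[(F2)] Let $d,d'$ be members of a family of pseudo-discs. A curve in $d$ with both ends outside $d'$ and a curve in $d'$ with both ends outside $d$, in general position, cross an even number of times \cite{BPR}.
\item[(F3)] A graph is planar if it has a drawing in which any two edges without a common endpoint cross an even number of times. This is the Hanani--Tutte theorem \cite{T}.
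\end{itemize}

\begin{lemma}\label{connected}
Every nonempty window is connected.
\end{lemma}

\begin{proof}
Call a finite family of open sets in the plane {\it good} if each member is connected and has $H_1=0$, and any two members have a connected intersection. Pseudo-discs with a common point form a good family. By induction, it suffices to show that a good family with a common point stays good when all members are intersected with one member $W$.

Open subsets of the plane have $H_2=0$. So the Mayer--Vietoris sequence shows that the intersection of two open sets with $H_1=0$ again has $H_1=0$. It also shows that two intersecting connected open sets with $H_1=0$ have a connected intersection if and only if their union has $H_1=0$. For members $U$ and $V$, we therefore have $H_1=0$ for each of $U\cap W$, $V\cap W$, $U\cup V$, and $(U\cup V)\cap W$. The last set is the union of the first two, so $U\cap V\cap W$ is connected.
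\end{proof}

\begin{lemma}\label{planar}
At most $6|B|$ two-element subsets of $B$ are neighborhoods of vertices of $A$ in $H_R(A,B)$.
\end{lemma}

\begin{proof}
At most $3|B|$ of these pairs are as in (F1). We show that the remaining pairs form a planar graph. For each remaining pair $\{b,b'\}$, fix $a\in A$ with neighborhood $\{b,b'\}$. No point of $a\cap R$ lies in both $b$ and $b'$. So every point of the open set $a\cap b\cap R$ lies in no member of $B$ other than $b$, and likewise for $b'$. For each $b$ that occurs in a remaining pair, choose a point $o_b$ in one such open set.

To draw the edge $\{b,b'\}$, pick $z\in a\cap b\cap R$ and $z'\in a\cap b'\cap R$. Join $o_b$ to $z$ inside $b\cap R$, then $z$ to $z'$ inside $a\cap R$, and then $z'$ to $o_{b'}$ inside $b'\cap R$. By Lemma \ref{connected}, this can be done with polygonal curves in general position. We call the second curve the {\it middle} curve and the other two the {\it outer} curves.

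Consider two edges without a common endpoint, drawn with the help of $a$ and $a^*$. An outer curve of one and an outer curve of the other cross an even number of times by (F2), since their ends have depth one in $B$. The set $a\cap R$ misses both discs that are endpoints of the second edge, and the same holds for $a^*\cap R$ and the first edge. So the middle curve of either edge misses the outer curves of the other. It also follows that the ends of the first middle curve are outside $a^*$ and the ends of the second are outside $a$. By (F2), the middle curves cross an even number of times. Now (F3) applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pairs}]
In both parts, each pair to be counted lies in a set $T\subseteq B$ with $|T|\leq y$. In (i), $T$ is the set of discs containing a point, and in (ii) it is a neighborhood. Form $B'$ by keeping each member of $B$ independently with probability $1/y$. Then $T\cap B'$ equals the given pair with probability at least $y^{-2}(1-1/y)^{y-2}\geq1/(3y^2)$. By (F1) and Lemma \ref{planar}, applied to $B'$, this happens for at most $6|B'|$ pairs. Taking expectations, the number of pairs is at most $3y^2\cdot6|B|/y=18y|B|$.
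\end{proof}

\end{document}
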